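# Determining which Gubser solutions of the Boltzmann equation are positive, and for how long

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Gubser-symmetric solutions of the conformal Boltzmann equation in the relaxation time approximation that are non-negative at all de Sitter times. They start with exactly zero longitudinal momentum, retain a delta function at all times, and have energy-momentum tensors that form a one-parameter attractor family. Consequently, for any shear viscosity, no solution given by an ordinary function is non-negative on a complete surface of constant proper time. We prove that a state which has been non-negative since de Sitter time $\rho_1$ lies within $Ce^{2\rho_1/5}$ of the attractor family, and that the exponent $2/5$ is optimal. Thermal data become negative immediately under backward evolution, and we derive the asymptotic form of the boundary in momentum space. The obstruction to positivity persists for arbitrary transverse profiles of finite optical depth.

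## I. Introduction

The few known exact solutions of the relativistic Boltzmann equation serve as benchmarks for hydrodynamic approximations and transport codes. In the relaxation time approximation (RTA) [1], the equation has been solved for Bjorken flow [2], for Gubser flow [3–5], and recently for the hyperbolic counterpart of these flows [6]. The Gubser solution is specified on a surface of constant de Sitter time $\rho_0$. Every surface of constant proper time reaches $\rho=-\infty$ at large radius, so describing it requires evolving a dissipative equation backward. Denicol et al. [5] noticed that this can produce complex temperatures. Heinz and Martinez [7] then showed numerically, for thermal data and selected parameters, that the distribution function turns negative at sufficiently early $\rho$. As remedies they proposed starting at $\rho_0=-\infty$, or at a very early time with non-thermal data. It remained open which data give a solution that is positive everywhere, and how far back the others stay positive.

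The closest later work concerns attractors. For Gubser flow these were studied in hydrodynamic theories and moment expansions [8–10]. For Bjorken flow the RTA attractor was found numerically [11], and as an early-time series in Ref. [12], where a second, repulsive branch also appears. Kurkela et al. [13] argued from inequalities between moments that the attractor starts with zero longitudinal pressure, and found that generic data approach it as a power law. Zero initial longitudinal momentum is also a standard modeling choice [14]. These works rely on numerics, truncations or assumed early-time behavior. To our knowledge, none classifies the non-negative solutions or gives a bound that is uniform in the initial data.

In this work we do both, assuming only that the energy density is finite at each time. The mechanism is simple. A particle with boost-invariant momentum $w\neq0$ has $p_z=w/\tau$, so a smooth distribution traced back to $\tau=0$ has energy density $\varepsilon\sim\tau^{-2}$. The RTA re-emits energy isotropically at a rate proportional to $\varepsilon^{5/4}$. This produces a transverse energy $\int d\tau\,\tau\,\varepsilon^{5/4}$, which diverges. Only negative values of the distribution function could cancel it.

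Sect. II reviews the equation and fixes the class of solutions. Sect. III contains the classification, the optimal bound on the duration of positivity, the analysis of thermal data, and the consequences in Minkowski space. Sect. IV gives our conclusions.

## II. The RTA Boltzmann equation for the Gubser expansion

### A. The Gubser flow

Dividing the Minkowski metric by $\tau^2$ gives the metric $-d\rho^2+\cosh^2\!\rho\,d\Omega^2+d\varsigma^2$ of $dS_3\times R$, in which the Gubser fluid is at rest [3]. Here

$$\sinh\rho=-\frac{1-q^2\tau^2+q^2r^2}{2q\tau},\tag{1}$$

where $r$ is the transverse radius and $1/q$ sets the transverse size. A Gubser-symmetric distribution function depends only on $\rho$, $k\equiv\hat p_\Omega\ge0$ and $w\equiv\hat p_\varsigma$, and is even in $w$ [4,5]. We omit the hats on de Sitter quantities and write

$$a=\cosh\rho,\qquad \omega_\rho=\sqrt{k^2+a^2w^2}=a\,\hat p^{\rho}.$$

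A prime denotes $d/d\rho$ unless another argument is shown. Subscripts $0,1,2$ denote values at $\rho_0,\rho_1,\rho_2$.

### B. The exact solution and its moments

The RTA Boltzmann equation is [4,5]

$$\partial_\rho f=\nu\,(f_{\rm eq}-f),\qquad f_{\rm eq}=\exp\!\Big(-\frac{\omega_\rho}{aT}\Big),\qquad \nu=\frac Tc,\qquad c=\frac{5\eta}{\mathcal S}.\tag{2}$$

With $\langle\varphi\rangle_f=\frac1{12}\int_0^\infty k\,dk\int dw\,\varphi f$, we define

$$E=\langle\omega_\rho\rangle_f,\qquad L=\langle a^2w^2/\omega_\rho\rangle_f,\qquad U=\langle k\rangle_f,\qquad W=\langle|w|\rangle_f .$$

Landau matching reads $E=a^3T^4$, so that $\nu=c^{-1}E^{1/4}a^{-3/4}$. The ratio $L/E$ equals $P_L/\varepsilon$, where $P_L$ is the longitudinal pressure.

We call $\langle\varphi\rangle_f$ an *angular moment* if $\varphi(k,w)$ is homogeneous of degree one and even in $w$. For such $\varphi$, spherical coordinates give

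$$\langle\varphi\rangle_{f_{\rm eq}(s)}=E(s)\int_0^1dv\;\varphi\Big(\sqrt{1-v^2},\frac v{a(s)}\Big).\tag{3}$$

The integral equals $\pi/4$ for $\varphi=k$ and $1/(2a(s))$ for $\varphi=|w|$. For $\varphi=\omega_\rho$ it equals $g(a(\rho)/a(s))$, where

$$g(y)=\int_0^1dv\,\sqrt{1-v^2+y^2v^2},\qquad \frac\pi4\le g(y)\le\max(1,y),\qquad g(1)=1 .$$

To allow delta functions, we let $f$ belong to the Banach space of signed measures on $(k,w)\ne(0,0)$, even in $w$, with norm $\|f\|=\langle k+|w|\rangle_{|f|}$. For $f\ge0$, a finite norm just means finite energy density. We call $f$ *regular* if it is an ordinary function.

A *solution* is a continuously differentiable curve in this space that obeys (2) with $E>0$. The right side of (2) is continuous in $\rho$ and locally Lipschitz in $f$ where $E>0$. By Picard's theorem, data at one time determine a unique local solution in both directions, which depends continuously on the data. It obeys

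$$f(\rho)=D(\rho,\rho_1)f(\rho_1)+\int_{\rho_1}^{\rho}ds\,D(\rho,s)\,\nu(s)f_{\rm eq}(s),\qquad D(\rho,s)=e^{-\int_s^\rho\nu},\tag{4}$$

and can be continued as long as $E$ stays away from $0$ and $\infty$. By (4), a solution that is regular at one time is regular at all times.

Landau matching removes the collision term from the energy balance:

$$E'=L\tanh\rho .\tag{5}$$

For $f\ge0$ we also have

$$0\le L\le aW\le E,\qquad U\le E,\qquad |E'|\le E .\tag{6}$$

Non-negative data therefore give a non-negative solution at all later times. Only the past is in question.

## III. Results

### A. Solutions that are non-negative at all times

**Theorem 1.** *Let $c>0$.*

*(i) Let $G(k)$ be a non-negative measure with $0<Q\equiv\langle k\rangle_{G\delta(w)}<\infty$. Exactly one non-negative solution on $-\infty<\rho<\infty$ converges in norm to $G(k)\delta(w)$ as $\rho\to-\infty$. It satisfies*

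$$f(\rho)=D(\rho,-\infty)\,G(k)\,\delta(w)+\int_{-\infty}^\rho ds\,D(\rho,s)\,\nu(s)f_{\rm eq}(s),\qquad D(\rho,-\infty)>0.\tag{7}$$

*Its temperature and angular moments depend on $G$ only through $Q$.*

*(ii) Every solution that is non-negative on a half-line $-\infty<\rho\le\rho_0$ is one of these. In particular, no regular solution is non-negative on such a half-line.*

We denote these solutions by $f_Q$ and call them the attractor family. The proof rests on the following estimates.

**Lemma 1.** *Let $f\ge0$ be a solution on $[\rho_1,\rho_2]$ with $\rho_2\le0$, and put $\Sigma=2\sqrt2\,\nu_2$. For $\rho=\rho_2-t$ in this interval,*

$$E_2\le E\le E_2\frac a{a_2},\qquad \nu\le\sqrt2\,\nu_2\,e^{-t/2},\qquad \int_{\rho_1}^{\rho_2}\nu\le\Sigma .\tag{8}$$

*Moreover,*

$$U_1+\frac\pi4\int_{\rho_1}^{\rho_2}\nu E\le e^{\Sigma}E_2,\tag{9}$$

$$W_1\le\frac{E_2}{a_2}\left[\frac{e^{9\Sigma/4}}{\nu_2\,\big(e^{(\rho_2-\rho_1)/2}-1\big)}\right]^{4/5}.\tag{10}$$

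*Proof.* For $\rho\le0$, Eqs. (5) and (6) give $a'/a\le E'/E\le0$. This proves the bounds on $E$, and hence $\nu\le\nu_2(a_2/a)^{1/2}$. The rest of (8) follows from

$$\tfrac12e^t\le a/a_2\le e^t .\tag{11}$$

Thus $D\ge e^{-\Sigma}$ between any two ordered times in the interval. Taking the moment $\langle k\rangle$ of (4) at $\rho_2$ and using $U_2\le E_2$ gives (9).

Taking the moment $\langle|w|\rangle$ of (4) gives $E\ge aW\ge a\,e^{-\Sigma}W_1$. Therefore

$$\nu E=\nu_2E_2\Big(\frac E{E_2}\Big)^{5/4}\Big(\frac{a_2}a\Big)^{3/4}\ge\nu_2E_2\Big(\frac{e^{-\Sigma}a_2W_1}{E_2}\Big)^{5/4}\frac{e^{t/2}}{\sqrt2}.$$

Inserting this in (9) and using $\pi\sqrt2/4>1$ gives (10). ∎

*Proof of Theorem 1.* Let $f\ge0$ on $(-\infty,\rho_0]$ and take $\rho_2=\min(\rho_0,0)$. By (8) and (9), both $\nu$ and $\nu E$ are integrable on $(-\infty,\rho_2]$, and $\|f\|=U+W$ is bounded there. Since $\|f_{\rm eq}\|\le2E$, the norm of $\partial_\rho f$ is integrable. Hence $f$ converges to some $f_-\ge0$ as $\rho\to-\infty$.

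By (10), $\langle|w|\rangle_{f_-}=0$, so $f_-=G(k)\delta(w)$. Letting $\rho_1\to-\infty$ in (4) gives (7), whose energy moment is

$$E(\rho)=Q\,D(\rho,-\infty)+\int_{-\infty}^\rho ds\,D(\rho,s)\,\nu(s)E(s)\,g\Big(\frac{a(\rho)}{a(s)}\Big).\tag{12}$$

Since $g\le1$ here for $\rho\le0$, we find $E\to Q$ as $\rho\to-\infty$. Then (8) gives $Q\ge E_2>0$. It remains to prove (i).

Given $Q$, choose $\rho_*\le0$ so early that

$$\sigma\equiv c^{-1}(2Q)^{1/4}\int_{-\infty}^{\rho_*}a^{-3/4}\,d\rho\le\tfrac14 .$$

Consider continuous functions $E$ on $(-\infty,\rho_*]$ with values in $[Q/2,2Q]$. The right side of (12) lies between $Qe^{-\sigma}$ and $Q(1+2\sigma)$, so it maps this set into itself. If two such functions differ by at most $m$, then

$$\int|\delta\nu|\le\frac{\sigma m}{2Q},\qquad\int|\delta(\nu E)|\le\frac54\sigma m,\qquad|\delta D|\le\int|\delta\nu| .$$

Their images differ by at most $(\frac74\sigma+\sigma^2)m\le m/2$. The map is a contraction and has a unique fixed point.

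Equation (7) now defines a non-negative measure, which obeys Landau matching by (12). It is therefore a solution. It converges to $G\delta(w)$ and extends to all later times. Any other non-negative solution with this limit obeys (12) and has $E\to Q$. It thus coincides with the fixed point for sufficiently early $\rho_*$, and then at all times by local uniqueness.

Finally, if $\tilde G$ has the same $Q$, adding $D(\rho,-\infty)(\tilde G-G)\delta(w)$ changes no angular moment and gives the solution for $\tilde G$. ∎

We record three properties of the family. First, the contraction, written for $E/Q$, is locally uniform in $Q$. Hence $f_Q(\rho)$ is continuous in $Q$ when the shape of $G$ is fixed. Second, (8) and (9) give, for $\rho_2\le0$,

$$E_Q(\rho_2)\le Q\le e^{\Sigma}E_Q(\rho_2),\tag{13}$$

where $\Sigma\propto E_Q(\rho_2)^{1/4}$. Together with (6), this shows that at any fixed time $E_Q\to0$ as $Q\to0$ and $E_Q\to\infty$ as $Q\to\infty$. Every positive value is attained. Third, (7) with $E\le Q$ and $a\ge e^{-\rho}/2$ gives

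$$W_Q(\rho)\le\frac{Q^{5/4}}{2c}\int_{-\infty}^\rho a^{-7/4}\,ds\le\frac{Q^{5/4}}c\,e^{7\rho/4}\qquad(\rho\le0).\tag{14}$$

### B. How far back a state remains positive

Call a measurable function $\psi(k,w)$ *admissible* if it is homogeneous of degree one, even in $w$, and $|\psi|\le|w|$. For a difference $\delta f=f-\tilde f$ define

$$\Delta(\delta f)=\sup_{\psi\ \rm admissible}|\langle\psi\rangle_{\delta f}|,\qquad N(\delta f)=|\delta U|+\Delta(\delta f).$$

The functions $(\omega_\rho-k)/a$ and $aw^2/\omega_\rho$ are admissible, so

$$|\delta E-\delta U|\le a\Delta,\qquad|\delta L|\le a\Delta,\qquad|\delta E|\le aN .\tag{15}$$

Thus $N$ controls the whole energy-momentum tensor. The distance of a state at $\rho_0$ from the attractor family is

$$\mathsf d=\frac1{E_0}\,\inf_{Q>0}N\big(f(\rho_0)-f_Q(\rho_0)\big).$$

**Theorem 2.** *Fix any $\rho_0$, $T_0>0$ and $c>0$. There are constants $C_\pm>0$, depending only on these three numbers, with the following properties.*

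*(i) Every solution that is non-negative on $[\rho_1,\rho_0]$ and has $T(\rho_0)=T_0$ satisfies*

$$\mathsf d\le C_+\,e^{2\rho_1/5}.$$

*(ii) For every sufficiently negative $\rho_1$, there is a regular, strictly positive solution on $[\rho_1,\rho_0]$ with $T(\rho_0)=T_0$ and*

$$\mathsf d\ge C_-\,e^{2\rho_1/5}.$$

*(iii) Every regular non-negative state has $\mathsf d>0$.*

A regular state therefore has no non-negative continuation to times earlier than

$$\rho_c=\tfrac52\ln(\mathsf d/C_+),\tag{16}$$

and by (ii) the coefficient $5/2$ cannot be improved.

We need two comparison estimates. The first is uniform in the length of the interval.

**Lemma 2.** *Let $f,\tilde f\ge0$ be solutions on $[\rho_1,\rho_2]$ with $\rho_2\le0$ and $\nu_2,\tilde\nu_2\le1/10$. Put $M=W_1+\tilde W_1+|\delta E_2|/a_2$. For every admissible $\psi$ and every $\rho$ in the interval,*

$$\Big|\langle\psi\rangle_{\delta f(\rho)}-D(\rho,\rho_1)\langle\psi\rangle_{f_1}+\tilde D(\rho,\rho_1)\langle\psi\rangle_{\tilde f_1}\Big|\le\frac M3 .\tag{17}$$

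*In particular, $\Delta(\delta f(\rho))\le4M/3$.*

*Proof.* By symmetry assume $E_2\le\tilde E_2$. Put $\kappa=1/10$ and

$$b=\max_{[\rho_1,\rho_2]}\Delta(\delta f)+|\delta E_2|/a_2 .$$

Integrating (5) backward from $\rho_2$ and using (15) gives $|\delta E|\le|\delta E_2|+(a-a_2)\max\Delta\le ab$.

Both energies are at least $E_2$. At $s=\rho_2-t$, the mean value theorem with (8) and (11) gives

$$\frac{|\delta(\nu E)|}a\le\frac54\sqrt2\,\kappa b\,e^{-t/2},\qquad|\delta\nu|\le\frac{\kappa a_2b}{4E_2}\,e^{t/4},\qquad\frac{\nu E}a\le\sqrt2\,\kappa\,\frac{E_2}{a_2}\,e^{-t/2}.$$

The second bound implies $|\delta D(\rho,s)|\le\kappa a_2b\,e^{t/4}/E_2$.

By (3), $\langle\psi\rangle_{f_{\rm eq}(s)}/E(s)$ is the same for both solutions and has modulus at most $1/(2a(s))$. Write $\delta(D\nu E)=\tilde D\,\delta(\nu E)+\nu E\,\delta D$. By (4), the left side of (17) is then at most

$$\frac12\int_{\rho_1}^\rho\frac{|\delta(D\nu E)|}{a}\,ds\le\frac{\kappa b}{\sqrt2}\int_0^\infty\Big(\frac54e^{-t/2}+\kappa e^{-t/4}\Big)dt=\frac{\kappa b}{\sqrt2}\Big(\frac52+4\kappa\Big)\le\frac b4 .$$

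Taking the supremum over $\psi$ and $\rho$ gives $b\le M+b/4$. Hence $b\le4M/3$, and (17) follows. ∎

**Lemma 3.** *Let $f,\tilde f\ge0$ be solutions on a fixed interval $[\rho_2,\rho_0]$, with energies at $\rho_0$ in a fixed compact subset of $(0,\infty)$. There is a constant $K$, independent of the solutions, such that*

$$K^{-1}N(\delta f(\rho_2))\le N(\delta f(\rho_0))\le KN(\delta f(\rho_2)).$$

*Proof.* By (6), both energies remain in a fixed compact subset of $(0,\infty)$. So (15) bounds $|\delta E|$ and $|\delta\nu|$ by a constant times $N$. For $\varphi=k$ or admissible $\varphi$, Eqs. (2) and (3) give

$$\langle\varphi\rangle_{\delta f}'=\delta\nu\,\big(jE-\langle\varphi\rangle_f\big)+\tilde\nu\,\big(j\,\delta E-\langle\varphi\rangle_{\delta f}\big),$$

where $|j|\le1$ and $|\langle\varphi\rangle_f|\le E$. The right side is bounded by a constant times $N$, uniformly in $\varphi$. Integrate, take the supremum, and apply Gronwall's inequality in either direction. ∎

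*Proof of Theorem 2.* Below, $C$ denotes constants that depend only on $\rho_0,T_0,c$.

Choose $\rho_2\le\min(\rho_0,0)$ so that every solution that is non-negative on $[\rho_2,\rho_0]$ and has $E(\rho_0)\le2E_0$ obeys $\nu_2\le1/10$. This is possible by (8), because $E$ is non-decreasing for $\rho>0$. For solutions with $E(\rho_0)=E_0$, Eq. (6) gives $C^{-1}\le E_2\le C$.

*(i)* Letting $Q\to0$ shows that $\mathsf d\le2$, which settles the case $\rho_1\ge\rho_2-1$. Otherwise choose $Q$ with $E_Q(\rho_2)=E_2$ and put $\tilde f=f_Q$. Applying (10) to both solutions gives $M\le Ce^{2\rho_1/5}$. Lemma 2 bounds $\Delta(\delta f(\rho_2))$ by $4M/3$. Since $\delta E_2=0$, Eq. (15) gives $|\delta U_2|\le a_2\Delta$. Thus $N(\delta f(\rho_2))\le Ce^{2\rho_1/5}$, and Lemma 3 completes the proof.

*(ii)* Let $h\propto\exp(-\sqrt{k^2/\xi^2+w^2})$, normalized by $\langle|w|\rangle_h=1$, and put $\psi_2=a_2w^2/\omega_{\rho_2}$. Fix $\xi$ so small that $\langle k\rangle_h\le1$ and $\langle\psi_2\rangle_h\ge2/3$. Start from $f(\rho_1)=\lambda h$. By continuity and (6), we can choose $\lambda>0$ so that $E(\rho_0)=E_0$.

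We first bound $\lambda$ from below. Put $I(\rho)=\int_{\rho_1}^\rho\nu E$, which is at most $C$ on $[\rho_1,\rho_2]$ by (9). There, (4) and $g\le1$ give $E\le2a\lambda+I$. Hence

$$I'\le2\lambda\,\nu a+\nu I,\qquad \nu a=c^{-1}(aE)^{1/4}\le C\big(\lambda^{1/4}a^{1/2}+a^{1/4}\big).$$

Gronwall's inequality and $a\le e^{-\rho}$ yield

$$E_2\le2a_2\lambda+I_2\le C\big(\lambda+\lambda^{5/4}e^{-\rho_1/2}+\lambda e^{-\rho_1/4}\big).$$

With $\Lambda=\lambda e^{-2\rho_1/5}$, the right side is at most $C(\Lambda+\Lambda^{5/4})$. Since $E_2\ge C^{-1}$, it follows that $\lambda\ge C^{-1}e^{2\rho_1/5}$.

Now compare $f$ with an arbitrary $\tilde f=f_Q$. If $E_Q(\rho_0)\notin[E_0/2,2E_0]$, then (15) gives $N(\delta f(\rho_0))\ge E_0/(2a_0)$, which suffices. Otherwise (13) and (14) give $\tilde W_1\le Ce^{7\rho_1/4}$. Apply (17) with $\psi=\psi_2$ and $\rho=\rho_2$. Using $D(\rho_2,\rho_1)\ge e^{-\sqrt2/5}>3/4$, we obtain

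$$\frac43N(\delta f(\rho_2))\ge\frac{|\delta L_2|+|\delta E_2|/3}{a_2}\ge\frac\lambda6-\frac43\tilde W_1 .\tag{18}$$

For sufficiently negative $\rho_1$, the right side is at least $C^{-1}e^{2\rho_1/5}$, uniformly in $Q$. Lemma 3 transfers this bound to $\rho_0$.

*(iii)* The function $Q\mapsto N(f-f_Q)$ is continuous. By (15), it stays away from zero as $Q\to0$ and as $Q\to\infty$. It is therefore enough to show that it never vanishes.

Suppose it does. Then $f$ and $f_Q$ have the same moments $\langle k\rangle$ and $\langle\min(k,n|w|)\rangle$ for all $n$. Letting $n\to\infty$ shows that the line $w=0$ contributes equally to $\langle k\rangle$ for both. This contribution is zero for regular $f$, and is $QD(\rho_0,-\infty)>0$ for $f_Q$, a contradiction. ∎

If $\rho_0\le0$ and $T_0\le c/12$, one may take $\rho_2=\rho_0$. Equation (18) then shows that the slow rate is already visible in $\varepsilon$ and $P_L$ alone.

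### C. Thermal initial conditions

We now turn to the data used in Ref. [7], $f(\rho_0)=f_{\rm eq}(\rho_0)$. Parametrize the momenta by $k=a_0T_0\,\zeta\sin\alpha$ and $w=T_0\,\zeta\cos\alpha$, so that $f(\rho_0)=e^{-\zeta}$. Define

$$(n,A)=\begin{cases}\big(1,\ (\cos^2\alpha-\tfrac13)\tanh\rho_0\big),&\rho_0\ne0,\\[2pt]\big(2,\ \tfrac12(\tfrac13-\cos^2\alpha)\big),&\rho_0=0.\end{cases}$$

**Theorem 3.** *Take thermal data with any $\rho_0$, $T_0$ and $c$.*

*(i) At every $\rho<\rho_0$ where the solution exists, it is negative on a nonempty open set of momenta. This set grows as $\rho$ decreases. It meets each ray of fixed $\alpha$ either not at all or in a half-line $\zeta>\zeta_c$. As $t=\rho_0-\rho\to0^+$, rays with $A<0$ remain positive, while on rays with $A>0$*

$$\zeta_c=\frac{\ln(1/t)}{A\,t^{\,n}}\,\big(1+o(1)\big).\tag{19}$$

*(ii) If $\rho_0\le0$, then $E\ge E_0\,g(a/a_0)$ at all $\rho<\rho_0$ where the solution exists, so $T^4$ never reaches zero. If also $T_0<\sqrt2\,c$, the solution exists with $0<T<\infty$ for all $\rho$.*

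*Proof.* (i) Equation (4) between $\rho$ and $\rho_0$ can be written as

$$D(\rho_0,\rho)f(\rho)=e^{-\zeta}(1-J),\qquad J=\int_\rho^{\rho_0}ds\,D(\rho_0,s)\,\nu(s)\,e^{\zeta\Phi(s)},\tag{20}$$

$$\Phi=1-\frac{T_0}T\sqrt{\frac{a_0^2}{a^2}\sin^2\alpha+\cos^2\alpha}.$$

The function $J$ increases as $\rho$ decreases. It is convex in $\zeta$, and equals $1-D(\rho_0,\rho)<1$ at $\zeta=0$. This proves the monotonicity and half-line statements.

Put $x=\ln(a/a_0)$. Since $L/E=1/3$ at $\rho_0$, Eq. (5) gives $\ln(T/T_0)=-\frac23x+o(x)$. Hence

$$\Phi(\rho_0-t)=\big(\tfrac13-\cos^2\alpha\big)x+o(x)=At^n+o(t^n).$$

If $A<0$, then $\Phi\le0$ near $\rho_0$ and $J<1$ on the whole ray. If $A>0$, fix $0<\theta<1$. For small $t$ and all $\zeta\ge0$,

$$\tfrac12\theta\,\nu_0t\;e^{(1-\theta)^{n+1}A\zeta t^n}\le J\le2\nu_0t\;e^{(1+\theta)A\zeta t^n},$$

where the lower bound keeps only the earliest fraction $\theta$ of the integration range. Set $J=1$, let $t\to0$ and then $\theta\to0$. This gives (19). Rays with $A>0$ exist for every $\rho_0$, which completes (i).

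(ii) We use the log-convexity argument known from positivity criteria for Volterra equations [15]. The function $\ell(x)=\ln g(e^x)$ is convex, because $g(e^x)$ is an integral of log-convex functions. Define

$$Y(\rho)=\frac{D(\rho_0,\rho)E(\rho)}{E_0\,g(a/a_0)}>0 .$$

The moment $\langle\omega_\rho\rangle$ of (4) between $\rho$ and $\rho_0$ becomes

$$Y(\rho)=1-\int_\rho^{\rho_0}ds\,\nu(s)Y(s)R(\rho,s),\qquad \ln R=\ell(x-x_s)+\ell(x_s)-\ell(x),$$

where $x=x(\rho)$ and $x_s=x(s)\ge0$. We have $R(\rho,\rho)=1$ and

$$\partial_\rho R=R\,\tanh\rho\;\big[\ell'(x-x_s)-\ell'(x)\big]\ge0,$$

since $\tanh\rho$ and the bracket are both non-positive. Therefore $Y'\le\nu Y$, and integrating backward gives $Y\ge D(\rho_0,\rho)$. This is the stated lower bound on $E$.

On the other hand, $Y\le1$ and $g(a/a_0)\le a/a_0$ give $\nu\le\nu_0(a_0/a)^{1/2}D(\rho_0,\rho)^{-1/4}$. Integrating $\partial_\rho D^{1/4}=\frac14\nu D^{1/4}$ with (11) yields

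$$D(\rho_0,\rho)^{1/4}\ge1-\nu_0/\sqrt2 .$$

For $\nu_0<\sqrt2$, this and $Y\le1$ bound $E$ on every finite interval, so the solution continues indefinitely. ∎

Theorem 3 sharpens the numerical picture of Ref. [7] in three ways.

- There is no interval of positivity before $\rho_0$. The negative region enters from infinite momentum, so a finite momentum window reveals it only after a delay.
- It first appears at large $\hat p_\Omega$ and small $\hat p_\varsigma$ only if $\rho_0\le0$. For $\rho_0>0$ it appears around the longitudinal axis. The dividing angle, $\cos^2\alpha=1/3$, does not depend on the viscosity.
- Negative $f$ need not lead to a complex temperature. For thermal data, $T^4$ can reach zero only if $\rho_0>0$. For the main parameters of Ref. [7], $T_0=1$, $4\pi\eta/\mathcal S=3$ and $\rho_0\le0$, the temperature is real at all times.

### D. Minkowski space

By (1), a surface of constant $\tau$ covers the half-line $-\infty<\rho\le\rho(\tau,r=0)$. Theorem 1 therefore implies that **no regular Gubser solution is non-negative on a complete surface of constant proper time.** By (16), its domain of validity is contained in

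$$q^2r^2\le q^2\tau^2-1-2q\tau\sinh\rho_c .$$

The obstruction does not depend on the transverse symmetry. Let $f(\tau,\mathbf x,\mathbf p,w)$ be boost invariant and even in $w=\tau p_z$, with arbitrary dependence on the transverse position $\mathbf x$ and momentum $\mathbf p$. From here on, $T$, $\varepsilon$ and $P_L$ are Minkowski quantities. The RTA equation is

$$\partial_\tau f+\frac{\mathbf p}{p^\tau}\cdot\nabla f=\Gamma\,(f_{\rm eq}-f),\qquad\Gamma=\frac Tc\,\frac{|p\cdot u|}{p^\tau},\qquad p^\tau=\sqrt{\mathbf p^2+w^2/\tau^2}.\tag{21}$$

Here $T$ and $u$ are fixed by Landau matching, $u^\varsigma=0$, and $\gamma=u^\tau$. We understand (21) in integrated form along almost every free trajectory. With $d\Pi=d^2p\,dw/(2\pi)^3$, the energy per unit rapidity is $\mathcal E(\tau)=\int d^2x\,d\Pi\,p^\tau f$.

**Theorem 4.** *Let a function $f\ge0$ solve (21) for $0<\tau\le\tau_1$. If $\mathcal E(\tau_1)<\infty$ and $\int_0^{\tau_1}d\tau\,\sup_{\mathbf x}\gamma T<\infty$, then $f=0$ almost everywhere.*

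*Proof.* We have $\Gamma\le\bar\Gamma(\tau)\equiv2\sup_{\mathbf x}\gamma T/c$, and $\Sigma\equiv\int_0^{\tau_1}\bar\Gamma\,d\tau$ is finite. Free trajectories preserve $d^2x\,d\Pi$ and have transverse speed at most one. Along them, $f\exp\int_0^\tau\Gamma$ is non-decreasing, so $f$ has a limit $f_-\ge0$ as $\tau\to0$. Thus

$$f=Df_-+\int_0^\tau ds\,D\,\Gamma f_{\rm eq},\qquad e^{-\Sigma}\le D\le1,\tag{22}$$

where $D$ is the damping factor along the trajectory.

Evaluating the integrals in the local rest frame gives

$$\int d\Pi\,p^\tau\,\Gamma f_{\rm eq}=\frac{\tau\gamma T\varepsilon}c,\qquad\int d\Pi\,|p_z|\,\Gamma f_{\rm eq}=\frac{\tau T\varepsilon}{2c}.$$

Multiply (22) at $\tau_1$ by $|\mathbf p|$, which is constant along trajectories, and integrate. Using $p^\tau-|p_z|\le|\mathbf p|\le p^\tau$, we find

$$\mathcal I(\tau)\equiv\frac1c\int_0^\tau ds\,s\int d^2x\,\gamma T\varepsilon\le2e^{\Sigma}\mathcal E(\tau_1)<\infty .\tag{23}$$

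Suppose $f_-\neq0$. Being a function, it has positive integral over some bounded set on which $|w|\ge w_0>0$. These trajectories stay in a fixed disk $B$, and have $p_z^2/p^\tau\ge w_0/(2\tau)$ for small $\tau$. By (22), $\int_Bd^2x\,P_L\ge C^{-1}\tau^{-2}$ for some constant $C$.

Since $|p\cdot u|\ge|p_z|$, we have $\varepsilon\ge P_L$. Jensen's inequality then bounds $\int_Bd^2x\,\varepsilon^{5/4}$ below by a positive multiple of $\tau^{-5/2}$. As $T\propto\varepsilon^{1/4}$ and $\gamma\geq1$, this contradicts (23). Hence $f_-=0$.

Because $p^\tau$ decreases along trajectories, (22) now gives $\mathcal E\le\mathcal I$. For $f\ge0$ we have $\varepsilon\le T^{\tau\tau}$, so $d\mathcal I/d\tau\le\bar\Gamma\mathcal E\le\bar\Gamma\,\mathcal I$. Since $\mathcal I(0^+)=0$, Gronwall's inequality gives $\mathcal I=0$, and thus $\mathcal E=0$. ∎

The second hypothesis says that the optical depth since $\tau=0$ is finite. It allows $\gamma T$ to grow like $\tau^{-\beta}$ for any $\beta<1$. With Gubser symmetry, Lemma 1 made such a hypothesis unnecessary. We do not know whether it can be dropped in general.

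## IV. Conclusions

We have shown that the loss of positivity found in Ref. [7] is shared by every regular Gubser solution, whatever its initial data and viscosity. The only solutions that are non-negative everywhere are those of Eq. (7), and their energy-momentum tensors depend on the single parameter $Q$. Starting at $\rho_0=-\infty$ therefore works only if the initial distribution is proportional to $\delta(\hat p_\varsigma)$. This familiar initial condition is forced by positivity and finite energy.

Starting at a finite early time $\rho_1$ is always possible, but it leaves little freedom. At a given later time and temperature, the energy-momentum tensor lies within $O(e^{2\rho_1/5})$ of the attractor family, and this rate is optimal.

The proofs of Theorems 1 and 2 also apply to Bjorken flow. There $a=e^{-\rho}$ with $\rho=\ln\tau$, the factor $\tanh\rho$ in (5) becomes $-1$, and the unit of time can be chosen so that $\rho_0\le0$. Of the early-time branches of Ref. [12], only the attractor can therefore come from a non-negative distribution. The optimal uniform rate of approach is $\tau_1^{2/5}$. This is much slower than the $(\tau_1/\tau)^2$ decay for generic data found in Ref. [13], because our bound also covers data that become increasingly prolate as $\tau_1\to0$.

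All of these results use the momentum-independent relaxation rate $T/c$. They make no claim about the full nonlinear collision kernel, for which the question remains to be studied.
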